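\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\JW}{{}^{J}W}
\newcommand{\Jw}{{}^{J}w_0}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Sperner property for the weak order in classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

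\begin{abstract}
Gaetz and Gao proved that the weak order on the symmetric group is strongly Sperner and conjectured the same for every finite Coxeter group. Gaetz and Tung extended their theorem to the intervals below $132$-avoiding permutations. We prove the conjecture for the two remaining infinite families $B_n$ and $D_n$, and more generally for every parabolic quotient of a classical Weyl group. We also prove that the interval below any separable permutation is strongly Sperner, answering a question of Gaetz and Gao in type $A$.

These results follow from a hard Lefschetz theorem for an explicit raising operator. We obtain it by realizing modules over nilCoxeter algebras inside the cohomology of smooth projective varieties with semismall maps to ordinary and orthogonal Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite ranked poset is \emph{strongly Sperner} if, for each $k$, its $k$ largest ranks together have as many elements as any union of $k$ antichains. It is \emph{Peck} if in addition its rank sizes are symmetric and unimodal. Other definitions are collected in Section~\ref{sec:background}.

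Stanley \cite{Stanley} used the hard Lefschetz theorem to show that parabolic quotients of Weyl groups are Peck in the strong Bruhat order. The weak order has the same ranks and fewer relations, so the corresponding problem, raised by Bj\"orner \cite{Bjorner}, is harder. Gaetz and Gao \cite{GG} solved it for the symmetric group $S_n$ using an operator proposed by Stanley \cite{Shenanigans}; see also \cite{HPSW}. The strongest extension of their theorem known to us is the following.

\begin{theorem}[Gaetz--Tung \cite{GT}]\label{thm:GT}
If $\pi\in S_n$ avoids $132$, then the weak order interval $[e,\pi]_R$ is strongly Sperner. This includes all parabolic quotients of $S_n$.
\end{theorem}

Gaetz and Gao posed two problems which go further. They conjectured that the weak order on every finite Coxeter group is strongly Sperner \cite[Conjecture~3.1]{GG}. They also asked whether the weak order intervals determined by separable elements of Weyl groups are strongly Sperner \cite[Question~3.10]{GGsep}; these intervals are rank-symmetric and rank-unimodal by \cite{Wei,GGsep}. We prove the conjecture in types $B$ and $D$, together with its extension to all parabolic quotients, and we answer the question for all separable permutations (Corollary~\ref{cor:sperner}).

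\subsection{A hard Lefschetz theorem for weak order intervals}
Let $W_n$ be the Weyl group $B_n$ or $D_n$, with simple reflections $s_0,\ldots,s_{n-1}$ numbered so that $s_1,\ldots,s_{n-1}$ generate $S_n$. Write $n=m+k$ with $m\geq0$ and $k\geq1$, and consider the parabolic subgroup $W_J=W_m\times S_k$, where $S_k=\langle s_{m+1},\ldots,s_{n-1}\rangle$. For $\pi\in S_k$ put
\[
w(m,\pi)=\pi\cdot\Jw\in W_n,
\]
where $\Jw$ is the longest of the minimal representatives of the cosets $W_Jx$. For any $w$ in $S_n$, $B_n$ or $D_n$, define an operator $U$ on the vector space $\Q[e,w]_R$ with basis $[e,w]_R$ by
\[
Ux=\sum_{x\lessdot xs_i\leq w}\omega_i\, xs_i .
\]
Here $\omega_i=1$, except that $\omega_0=\frac12$ in type $B$ and $\omega_0=\omega_1=\frac12$ in type $D$.

\begin{theorem}\label{thm:main}
Let $\pi$ be a separable permutation. Let $w=\pi$, or let $w=w(m,\pi)$ in type $B$ or $D$ for any $m\geq0$. Then for all $i\leq\ell(w)/2$, the map $U^{\ell(w)-2i}$ is an isomorphism from the span of rank $i$ of $[e,w]_R$ to the span of rank $\ell(w)-i$.
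\end{theorem}

Equivalently \cite{Proctor}, $U$ is the raising operator of an $\mathfrak{sl}_2$-action whose weight spaces are spanned by the ranks.

\begin{cor}\label{cor:sperner}
The following posets are Peck, and in particular strongly Sperner:
\begin{itemize}
\item[(a)] the interval $[e,\pi]_R$, for every separable permutation $\pi$;
\item[(b)] the weak order on every parabolic quotient of $S_n$, $B_n$ or $D_n$, including the weak order on the whole group.
\end{itemize}
\end{cor}

Permutations avoiding $132$ are separable, so (a) contains Theorem~\ref{thm:GT}. Some hypothesis on $\pi$ is needed for the Peck property: principal ideals of Young's lattice occur as intervals $[e,\pi]_R$, and they need not be rank-unimodal \cite{Stanton}.

\begin{remark}
The conjecture of Gaetz and Gao is easy for dihedral groups, and they report a computer verification in rank at most four \cite[Section~3]{GG}. Products of Peck posets are Peck \cite{PSS}. Together with these facts, Corollary~\ref{cor:sperner} reduces the conjecture to the three groups $E_6$, $E_7$ and $E_8$. We do not settle these three cases. Nor do we settle \cite[Question~3.10]{GGsep} in full outside type $A$, since the elements $w(m,\pi)$ are only some of the separable elements of $B_n$ and $D_n$.
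\end{remark}

\subsection{Geometric models}
The proofs in \cite{GG,GT} use the weights $\omega_i=i$ and write down both halves of an $\mathfrak{sl}_2$-action. We have no formula for the lowering operator that goes with $U$. We use the following theorem in its place.

\begin{theorem}\label{thm:geometry}
Let $\pi$ be separable, and let $w=\pi$, or $w=w(0,\pi)$ in type $B$ or $D$. There are a smooth connected projective variety $Z$ of dimension $\ell(w)$, a semismall morphism from $Z$ to an ordinary or orthogonal Grassmannian, and a graded linear isomorphism $\Q[e,w]_R\cong H^*(Z;\Q)$ under which $U$ is multiplication by the pullback of an ample rational class.
\end{theorem}

A theorem of de Cataldo and Migliorini \cite{dCM} then gives Theorem~\ref{thm:main} for these $w$, which already include the longest elements of $B_n$ and $D_n$. The varieties $Z$ are towers of Grassmann bundles, patterned on the small resolutions of Schubert varieties due to Zelevinsky \cite{Zelevinsky} and to Sankaran and Vanchinathan \cite{SV}. They are tied to the weak order by identifying Chern classes on $Z$ with the commuting elements of the nilCoxeter algebra introduced by Fomin and Stanley \cite{FS} and by Fomin and Kirillov \cite{FK}.

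\subsection{Outline}
Section~\ref{sec:background} fixes notation and states the results we quote. Theorem~\ref{thm:geometry} is proved in Section~\ref{sec:geometry}. In Section~\ref{sec:quotients} we reduce the case $m>0$ of Theorem~\ref{thm:main} to the case $m=0$ by an algebraic argument, and deduce Corollary~\ref{cor:sperner}.

\section{Background and conventions}\label{sec:background}

\subsection{The weak order and separable permutations}
Our reference for Coxeter groups is \cite{BB}. Let $W$ be a finite Coxeter group with length function $\ell$ and longest element $w_0$. The covers of the \emph{right weak order} $\leq$ are the relations $x\lessdot xs$ with $s$ simple and $\ell(xs)>\ell(x)$, and $[e,w]_R=\{x: x\leq w\}$. We have $x\leq y$ if and only if $\Inv(x)\subseteq\Inv(y)$, where $\Inv(x)$ is the set of reflections $r$ with $\ell(rx)<\ell(x)$.

A set $J$ of simple reflections generates a parabolic subgroup $W_J$ with longest element $w_0(J)$. The minimal representatives of the cosets $W_Jx$ form the \emph{parabolic quotient} $\JW=[e,\Jw]_R$, where $\Jw=w_0(J)w_0$. Inversion identifies it with the quotient $W^J$ in the left weak order. Each element of $W$ is uniquely a product $xy$ with $x\in W_J$ and $y\in\JW$, and then $\ell(xy)=\ell(x)+\ell(y)$ and $\Inv(xy)\cap W_J=\Inv(x)$. For $v\in W_J$, counting shows that $\Inv(v\cdot\Jw)$ contains every reflection outside $W_J$. Hence
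\begin{equation}\label{eq:interval}
[e,v\cdot\Jw]_R=[e,v]_R\cdot\JW .
\end{equation}

In type $B$ the product $s_0s_1$ has order $4$, and in type $D$ the product $s_0s_2$ has order $3$; in each case $s_0$ commutes with the other generators. The groups $B_0$, $D_0$ and $D_1$ are trivial, and we use them only as subgroups of larger $W_n$.

Let $W_J=S_p\times S_q\subseteq S_{p+q}$. The \emph{direct sum} $\pi'\oplus\pi''$ of $\pi'\in S_p$ and $\pi''\in S_q$ is the element $(\pi',\pi'')$ of $W_J$. Their \emph{skew sum} is
\[
\pi''\ominus\pi'=(\pi'\oplus\pi'')\cdot\Jw=(\pi''_1+p)\ldots(\pi''_q+p)\,\pi'_1\ldots\pi'_p .
\]
A permutation is \emph{separable} if it is built from $1\in S_1$ by these two operations, or equivalently if it avoids $2413$ and $3142$.

\subsection{NilCoxeter algebras}
The \emph{nilCoxeter algebra} $\N(W)$ has a $\Q$-basis $\{u_x\}_{x\in W}$, graded by length, with $u_xu_y=u_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$ and $u_xu_y=0$ otherwise. We write $u_i=u_{s_i}$, $\A_n=\N(S_n)$ and $\N_n=\N(W_n)$. Modules are graded right modules unless we say otherwise, and $\Q$ denotes the trivial module. For an $\N(W_J)$-module $M$ put $\Ind M=M\otimes_{\N(W_J)}\N(W)$.

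Let $M(w)$ be the quotient of $\N(W)$ by the right ideal spanned by the $u_x$ with $x\not\leq w$. We identify it with $\Q[e,w]_R$, so that $U$ is the action of $\sum_i\omega_iu_i$. By \eqref{eq:interval},
\begin{equation}\label{eq:ind}
M(v\cdot\Jw)=\Ind M(v)\qquad(v\in W_J).
\end{equation}

Let $h_i=h_i(t)=1+tu_i$, so that $h_i(t)^{-1}=h_i(-t)$. Define
\[
A_n(t)=h_{n-1}\cdots h_2h_1,\qquad
C_n(t)=\begin{cases}A_n(t)\,h_0h_1h_2\cdots h_{n-1}&\text{in type $B$, $n\geq1$},\\
A_n(t)\,h_0h_2h_3\cdots h_{n-1}&\text{in type $D$, $n\geq2$},\end{cases}
\]
and set $C_1(t)=1$ in type $D$. The coefficient of $t$ acts as $U$ for $A_n$ and as $2U$ for $C_n$. Clearly $C_n(t)C_n(-t)=1$.

\begin{prop}[{\cite{FS,FK}; for all three types see \cite[Lemma~3]{KN} with $\beta=0$}]\label{prop:commute}
We have $A_n(x)A_n(t)=A_n(t)A_n(x)$ and $C_n(x)C_n(t)=C_n(t)C_n(x)$.
\end{prop}

\subsection{Lefschetz operators and semismall maps}
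A graded vector space $M$ with an operator $U$ of degree one is \emph{$\ell$-Lefschetz} if $U^{\ell-2i}:M_i\to M_{\ell-i}$ is bijective for all $i\leq\ell/2$.

\begin{prop}[Stanley \cite{Stanley}]\label{prop:stanley}
Let $P$ be a ranked poset with ranks $0,\ldots,\ell$. If $\Q P$ is $\ell$-Lefschetz for an operator sending each element to a linear combination of its upper covers, then $P$ is Peck.
\end{prop}

Varieties are complex. Cohomology has rational coefficients and is graded by half the usual degree; the varieties we construct have no odd cohomology. We write $c_t(\mc V)$ for the Chern polynomial of a vector bundle. A morphism $Z\to X$ is \emph{semismall} if $\dim(Z\times_XZ)\leq\dim Z$.

\begin{theorem}[{de Cataldo--Migliorini \cite[Section~2]{dCM}}]\label{thm:dCM}
Let $f:Z\to X$ be a semismall morphism of projective varieties, with $Z$ smooth and connected, and let $\alpha$ be an ample class on $X$. Then $H^*(Z)$ is $(\dim Z)$-Lefschetz for multiplication by $f^*\alpha$.
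\end{theorem}

Let $\Lambda=\Q[\gamma_1,\gamma_2,\ldots]$ with $\deg\gamma_i=i$, and let $\gamma(t)=1+\sum_i\gamma_it^i$. Let $\OG(r,2r)$ be either component of the variety of maximal isotropic subspaces of a nondegenerate quadratic space of dimension $2r$. It has dimension $\binom r2$ and total Betti number $2^{r-1}$. We need the Borel presentations \cite{Borel}
\begin{align}
H^*(\Gr(q,p+q))&=\Lambda\big/\big(\gamma_i\ (i>p),\ \ [t^i]\gamma(t)^{-1}\ (i>q)\big),\label{eq:Gr}\\
H^*(\OG(r,2r))&=\Lambda\big/\big(\gamma_i\ (i\geq r),\ \ [t^i]\gamma(t)\gamma(-t)\ (i>0)\big).\label{eq:OG}
\end{align}
Here $\gamma(t)$ is the Chern polynomial of the tautological quotient bundle in \eqref{eq:Gr}, and of the dual of the tautological subbundle in \eqref{eq:OG}. We also use that two isotropic subbundles of rank $r$ in a nondegenerate quadratic bundle of rank $2r$ have the same top Chern class up to sign, namely the Euler class \cite{EG}.

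\section{Geometric models for weak order intervals}\label{sec:geometry}

Semismallness by itself is too weak a hypothesis for our induction, so we keep track of a family of dimension bounds. The \emph{distance} between subspaces $T_1,T_2$ of equal dimension is $\dim T_1/(T_1\cap T_2)$. Put
\[
\varphi_n(a)=an-\binom{a+1}2=\sum_{i=1}^a(n-i).
\]

\begin{defn}
A \emph{model} for an $\A_n$-module $M$ is a smooth connected projective variety $Y$ with a morphism $y\mapsto T_y$ to $\Gr(n,V)$, where $\dim V=2n$, satisfying the two conditions below. We write $\mc T$ and $\mc Q=V/\mc T$ for the tautological bundles pulled back to $Y$.
\begin{itemize}
\item[(M1)] There is a graded linear isomorphism $M\cong H^*(Y)$ under which $A_n(t)$ acts as multiplication by $c_t(\mc Q)$.
\item[(M2)] For $0\leq a\leq n$, the set of $(y_1,y_2)\in Y\times Y$ such that $T_{y_1}$ and $T_{y_2}$ are at distance $a$ has dimension at most $\dim Y+\varphi_n(a)$.
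\end{itemize}
\end{defn}

Theorem~\ref{thm:geometry} follows from the next two propositions, which are proved in Sections~\ref{sec:proof-A} and~\ref{sec:proof-spin}.

\begin{prop}\label{prop:A}
If $\pi$ is separable, then $M(\pi)$ has a model.
\end{prop}

\begin{prop}\label{prop:spin}
Suppose that the $\A_n$-module $M$ has a model, and let $W_n$ be $B_n$ or $D_n$. Then there is a semismall morphism from a smooth connected projective variety $Z$ to an orthogonal Grassmannian, with tautological subbundle $\mc L$, and a graded linear isomorphism $M\otimes_{\A_n}\N_n\cong H^*(Z)$ under which $C_n(t)$ acts as $c_t(\mc L^*)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
For $w=\pi$, take $Z$ to be a model of $M(\pi)$. The case $a=0$ of (M2) is semismallness, and $U$ acts as $c_1(\mc Q)$. For $w=w(0,\pi)$, use \eqref{eq:ind} and Proposition~\ref{prop:spin}; now $U$ acts as $\frac12c_1(\mc L^*)$. Both $c_1(\mc Q)$ and $c_1(\mc L^*)$ are pulled back from Pl\"ucker hyperplane classes. Comparing top degrees gives $\dim Z=\ell(w)$.
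\end{proof}

\subsection{Induced modules and fiber bundles}
Both propositions use the following setting. The group $W$ is $S_n$ or $W_n$, and $G(t)$ is correspondingly $A_n(t)$ or $C_n(t)$. By Proposition~\ref{prop:commute} there is a homomorphism $\Lambda\to\N(W)$, written $g\mapsto g(G)$, with $\gamma(t)\mapsto G(t)$. Let $R\subseteq\N(W_J)$ be a commutative graded subalgebra. The commutative ring $R\otimes\Lambda$ acts on $\N(W)$ by $(r\otimes g)\cdot x=r\,x\,g(G)$.

Let $M$ be an $\N(W_J)$-module, identified with $H^*(Y_0)$ for a smooth connected projective $Y_0$ in such a way that $R$ acts through a ring homomorphism $R\to H^*(Y_0)$. Let $Z\to Y_0$ be a fiber bundle whose fiber $F$ is smooth, connected and projective, with $\dim F=\ell(\Jw)$ and $\dim H^*(F)=|\JW|$. A vector bundle $\mc V$ on $Z$ gives a homomorphism $R\otimes\Lambda\to H^*(Z)$ with $\gamma(t)\mapsto c_t(\mc V)$.

\begin{lem}\label{lem:bundle}
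Suppose that a homogeneous ideal $I\subseteq R\otimes\Lambda$ annihilates $1\in\N(W)$ and maps to zero in $H^*(Z)$, and that the resulting map $\Q\otimes_R((R\otimes\Lambda)/I)\to H^*(F)$ is an isomorphism. Then there is a graded isomorphism $\Ind M\cong H^*(Z)$ under which $G(t)$ acts as $c_t(\mc V)$.
\end{lem}

\begin{proof}
Let $P=(R\otimes\Lambda)/I$. By the graded Nakayama lemma, $P$ is generated over $R$ by $|\JW|$ elements. So $M\otimes_RP$ has dimension at most $|\JW|\dim M$. There are $\Lambda$-linear maps
\[
H^*(Z)\longleftarrow M\otimes_RP\longrightarrow\Ind M,
\]
the second being $v\otimes(r\otimes g)\mapsto vr\otimes g(G)$. By the Leray--Hirsch theorem the first map is onto, and both targets have dimension $|\JW|\dim M$. It remains to show that the second map is onto.

Consider the same map for the trivial module, namely $H^*(F)=\Q\otimes_RP\to\Ind\Q=M(\Jw)$. Its kernel is a homogeneous ideal. The kernel does not contain $\gamma_1^{\dim F}$, since $U$ has positive weights and so $U^{\ell(\Jw)}e\neq0$. By Poincar\'e duality, every nonzero homogeneous ideal of $H^*(F)$ contains the top degree. The kernel is therefore zero, and the map is bijective by dimension. By Nakayama's lemma, the elements $g(G)$ generate $\N(W)$ as a left $\N(W_J)$-module. This gives surjectivity for every $M$.
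\end{proof}

\subsection{Proof of Proposition~\ref{prop:A}}\label{sec:proof-A}
For $\pi\in S_1$ take a point. Suppose that $Y'\to\Gr(p,V')$ and $Y''\to\Gr(q,V'')$ are models for $M(\pi')$ and $M(\pi'')$. Put $n=p+q$, $V=V'\oplus V''$ and $M=M(\pi')\otimes M(\pi'')\cong H^*(Y'\times Y'')$. We have
\[
A_n(t)=A''(t)\,h_p\,A'(t),\qquad A'=h_{p-1}\cdots h_1,\qquad A''=h_{n-1}\cdots h_{p+1},
\]
and $A'$, $A''$ act on $M$ as $c_t(\mc Q')$, $c_t(\mc Q'')$.

\smallskip\noindent\textbf{Case 1: the direct sum.}
The module $M(\pi'\oplus\pi'')$ is $M$ with $u_p$ acting as zero. Take $Y=Y'\times Y''$ and $T=T'\oplus T''$. Condition (M1) is the Whitney formula. Distances add under direct sums, and for $b\leq p$ and $c\leq q$ we have
\[
\varphi_n(b+c)-\varphi_p(b)-\varphi_q(c)=bq+cp-bc\geq0.
\]
This gives (M2).

\smallskip\noindent\textbf{Case 2: the skew sum.}
By \eqref{eq:ind}, $M(\pi''\ominus\pi')=\Ind M$. Take
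\[
Y=\{(y',y'',T)\in Y'\times Y''\times\Gr(n,V)\ :\ T'_{y'}\subseteq T\subseteq V'\oplus T''_{y''}\}.
\]
This is a $\Gr(q,n)$-bundle over $Y'\times Y''$. The bundles $\mc T/\mc T'$ and $(V'\oplus\mc T'')/\mc T$ have ranks $q$ and $p$, and their Chern polynomials are $c_t(\mc Q')c_t(\mc Q)^{-1}$ and $c_t(\mc Q'')^{-1}c_t(\mc Q)$. Correspondingly, in $\A_n[t]$ the elements
\[
A'(t)A_n(t)^{-1}=h_p(-t)\cdots h_{n-1}(-t),\qquad A''(t)^{-1}A_n(t)=h_p(t)\cdots h_1(t)
\]
have degrees $q$ and $p$. Let $R$ be generated by the coefficients of $A'$ and $A''$. Let $I$ be generated by the coefficients of $t^i$ in $A'(t)\otimes\gamma(t)^{-1}$ for $i>q$ and in $A''(t)^{-1}\otimes\gamma(t)$ for $i>p$. By \eqref{eq:Gr}, Lemma~\ref{lem:bundle} applies with $\mc V=\mc Q$ and gives (M1).

For (M2) we use the usual formula for Schubert strata. Given a partial flag with subquotients of dimensions $n_1,n_2,\ldots$, the subspaces on which it induces subquotients of dimensions $t_1,t_2,\ldots$ have codimension
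\begin{equation}\label{eq:codim}
\sum_{\mu<\nu}t_\mu(n_\nu-t_\nu)
\end{equation}
in their Grassmannian.

Fix a pair of points of $Y'$ with $T_1',T_2'$ at distance $b$, and a pair of points of $Y''$ with $T_1'',T_2''$ at distance $c$. Put $V_\mu=V'\oplus T''_\mu$. The pairs $(T_1,T_2)$ with $T_\mu'\subseteq T_\mu\subseteq V_\mu$ form a variety of dimension $2pq$. We stratify those at distance $a$ by
\[
i=\dim(T_1+T_2')/T_1,\qquad j=\dim T_1/(T_1\cap V_2),
\]
and set $x=b-i\geq0$ and $x'=c-j\geq0$.

The flag $T_1'\subseteq T_1'+T_2'\subseteq V_1\cap V_2\subseteq V_1$ has subquotients of dimensions $b$, $n-b-c$, $c$. On $T_1/T_1'$ it induces subquotients of dimensions $x$, $q-j-x$, $j$. By \eqref{eq:codim}, $T_1$ lies in a locus of codimension
\[
x(p-i)+x'(q-j)-xx'.
\]
Now fix $T_1$, and let $T^\flat$ be the image of $T_1\cap V_2$ in $V_2/T_2'$. Since $\dim(T_1\cap T_2')=p-i$, we have $\dim T^\flat=q+i-j$. The map $T_1\cap T_2\to T^\flat\cap(T_2/T_2')$ is onto with kernel $T_1\cap T_2'$, so its target has dimension $q+i-a$. By \eqref{eq:codim}, $T_2$ lies in a locus of codimension $(q+i-a)(p+j-a)$.

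Let the two pairs of points vary. By (M2) for $Y'$ and $Y''$, the stratum of $Y\times Y$ indexed by $(a,b,c,i,j)$ has dimension at most
\[
\dim Y+\varphi_p(b)+\varphi_q(c)+pq-x(p-i)-x'(q-j)+xx'-(q+i-a)(p+j-a).
\]
Substitute $\varphi_p(b)=\varphi_p(i)+x(p-i)-\binom{x+1}2$ and the analogous formula for $\varphi_q(c)$. With $s=i+j-a$, the bound becomes
\[
\dim Y+\varphi_n(a)-\tfrac12\big((x-x')^2+x+x'+s(s+1)\big).
\]
As $s$ is an integer, this is at most $\dim Y+\varphi_n(a)$. This proves (M2).\qed

\subsection{Proof of Proposition~\ref{prop:spin}}\label{sec:proof-spin}
Let $Y\to\Gr(n,V)$ be a model for $M$. Put $r=n+1$ in type $B$ and $r=n$ in type $D$. For $W_J=S_n$ we then have $\ell(\Jw)=\binom r2$ and $|\JW|=2^{r-1}$. Let
\[
\wt V=V\oplus\C^{r-n},\qquad E_y=T_y\oplus\C^{r-n},
\]
and let $K_y\subseteq\wt V^*$ be the annihilator of $E_y$. These subspaces form bundles $\mc E$ and $\mc K\cong\mc Q^*$ of ranks $r$ and $n$. Give $\wt V\oplus\wt V^*$ its hyperbolic quadratic form, and let $X$ be one component of its variety of maximal isotropic subspaces. Define
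\[
Z=\{(y,L)\in Y\times X\ :\ K_y\subseteq L\}.
\]
Since $\mc K^\perp/\mc K=\mc E\oplus\mc E^*$, this is an $\OG(r,2r)$-bundle over $Y$.

The quotient of the trivial bundle $\wt V\oplus\wt V^*$ by $\mc L$ is $\mc L^*$, so $c_t(\mc L^*)c_{-t}(\mc L^*)=1$. The polynomial $c_t(\mc E)=c_t(\mc Q)^{-1}$ acts on $H^*(Y)$ as $A_n(t)^{-1}$, which has degree $n-1<r$. Hence $c_r(\mc E)=0$. Both $\mc E$ and $\mc L/\mc K$ are maximal isotropic in $\mc E\oplus\mc E^*$, so $c_r(\mc L/\mc K)=0$ as well. Thus
\[
c_t(\mc Q)^{-1}c_t(\mc L^*)=c_t((\mc L/\mc K)^*)
\]
has degree less than $r$. On the algebraic side, $C_n(t)C_n(-t)=1$, and $A_n(t)^{-1}C_n(t)$ is by definition a product of $r-1$ linear factors.

Let $R$ be generated by the coefficients of $A_n$. Let $I$ be generated by the coefficients of $1\otimes(\gamma(t)\gamma(-t)-1)$ and those of $t^i$ in $A_n(t)^{-1}\otimes\gamma(t)$ for $i\geq r$. By \eqref{eq:OG}, Lemma~\ref{lem:bundle} applies with $\mc V=\mc L^*$ and gives the required isomorphism.

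Finally, $Z\times_XZ$ consists of the triples $(y_1,y_2,L)$ with $K_{y_1}+K_{y_2}\subseteq L$. If $T_{y_1}$ and $T_{y_2}$ are at distance $a$, then $K_{y_1}+K_{y_2}$ is isotropic of dimension $n+a$, so $L$ varies in a set of dimension at most $\binom{r-a}2=\binom r2-\varphi_r(a)$. By (M2), these triples form a set of dimension at most
\[
\dim Y+\varphi_n(a)+\binom r2-\varphi_r(a)\leq\dim Z.
\]
So $Z\to X$ is semismall.\qed

\section{The remaining parabolic quotients in types $B$ and $D$}\label{sec:quotients}

Write $M^B(m,\pi)$ and $M^D(m,\pi)$ for $M(w(m,\pi))$ in the two types. We embed these modules in ones already treated. The next two propositions hold for every $\pi\in S_k$ and every $m\geq1$; their proofs are in Sections~\ref{sec:proof-D} and~\ref{sec:proof-B}.

\begin{prop}\label{prop:D}
There is an injective linear map $M^D(m+1,\pi)\to M^D(m,\pi\ominus1)$ which raises degrees by $m$ and commutes with $U$.
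\end{prop}

\begin{prop}\label{prop:B}
There is an injective linear map $M^B(m,\pi)\to M^D(m,1\oplus\pi)$ which raises degrees by $m$ and commutes with $U$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $w=\pi$ and $w=w(0,\pi)$ follow from Theorems~\ref{thm:geometry} and~\ref{thm:dCM}. They include $M^D(1,\pi)=M^D(0,\pi\ominus1)$. For separable $\pi$ and any $m$, the interval $[e,w(m,\pi)]_R$ is rank-symmetric by \eqref{eq:interval}, because $[e,\pi]_R$ and $\JW$ are.

The length of $w(m,\pi)$ is $\ell(\pi)+n^2-m^2-\binom k2$ in type $B$, and $k$ less than this in type $D$. So in each of the two propositions, if the source has top degree $\ell$, the target has top degree $\ell+2m$. If the target is $(\ell+2m)$-Lefschetz, then $U^{\ell-2i}$ is injective on degree $i$ of the source, and the source is $\ell$-Lefschetz by rank symmetry. Both $\pi\ominus1$ and $1\oplus\pi$ are separable when $\pi$ is. Thus Proposition~\ref{prop:D} gives type $D$ by induction on $m$, and then Proposition~\ref{prop:B} gives type $B$.
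\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sperner}]
By Proposition~\ref{prop:stanley}, the intervals in Theorem~\ref{thm:main} are Peck. This proves (a). The top element of a parabolic quotient of a symmetric group is a skew sum of identity permutations, hence separable. Let $J'$ be a proper subset of the generators of $W_n$, and let $m$ be least with $s_m\notin J'$. In type $D$ we may assume $m\neq1$, after exchanging $s_0$ and $s_1$. Then $W_m\subseteq W_{J'}\subseteq W_m\times S_k$. So ${}^{J'}w_0=w(m,\pi)$, where $\pi$ is the top element of a parabolic quotient of $S_k$. This proves (b).
\end{proof}

\subsection{Adding one or two generators}
Let $\Gamma=\Q[p_1,p_3,p_5,\ldots]$, and now write $\gamma(t)=\exp(2\sum_{r\text{ odd}}p_rt^r/r)$. The coefficients of $C_n(t)$ commute and $\log C_n(t)$ is odd, so $\gamma(t)\mapsto C_n(t)$ defines a homomorphism $\Gamma\to\N_n$. Denote its image by $\Gamma_n$ and the image of $p_r$ by $p_r^{(n)}$. Every $\N_n$-module is thus a $\Gamma$-module, on which $p_1$ acts as $U$.

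In this subsection $n\geq1$ in type $B$ and $n\geq2$ in type $D$, so that $C_{n+1}=h_nC_nh_n$. Note that $u_{n+1}$ commutes with $\N_n$. Let $d_n$ be the degree of $C_{n+1}$, which is $2n+1$ in type $B$ and $2n$ in type $D$. Define $z_{n,a}\in\N_{n+1}$, of degree $a$, by
\begin{equation}\label{eq:z}
Z_n(t)=\sum_{a\geq0}z_{n,a}t^a,\qquad 2C_n(t)Z_n(t)=C_n(t)+C_{n+1}(t).
\end{equation}
Then $z_{n,0}=1$ and $z_{n,1}=u_n$. In type $D$, also put $\chi_1=u_1-u_0$ and $\chi_n=u_n\chi_{n-1}-\chi_{n-1}u_n\in\N_{n+1}$. Let $\B_n$ consist of $z_{n,0},\ldots,z_{n,d_n}$, together with $\chi_n$ in type $D$.

\begin{lem}\label{lem:one}\leavevmode
\begin{itemize}
\item[(a)] For $a\geq0$ and odd $r$, we have $z_{n,a}\,p_r^{(n+1)}=p_r^{(n)}z_{n,a}+z_{n,a+r}$.
\item[(b)] In type $D$, we have $\chi_n\,p_r^{(n+1)}=p_r^{(n)}\chi_n$. This also holds for $n=1$.
\item[(c)] The set $\B_n$ is a basis of $\N_{n+1}$ as a left $\N_n$-module. Its left $\Gamma_n$-span $\Gamma_n\B_n$ contains every $z_{n,a}$ and is closed under right multiplication by $\Gamma_{n+1}$.
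\end{itemize}
\end{lem}

\begin{proof}
(a) Write $K=C_n$, $C=C_{n+1}$ and $u=u_n$. From $(1-tu)C(t)=K(t)(1+tu)$ we get $C(t)-K(t)=t\,uC(t)+t\,K(t)u$. Use this to expand $xt\,K(t)uC(x)$ in two ways, once through $x\,uC(x)$ and once through $t\,K(t)u$. The result is
\[
(x+t)K(t)C(x)=xC(t)C(x)+tK(t)K(x)+xt\big(K(t)K(x)u-uC(t)C(x)\big).
\]
Exchange $x$ and $t$ and subtract. By Proposition~\ref{prop:commute},
\[
(x+t)\big(K(t)C(x)-K(x)C(t)\big)=(x-t)\big(C(x)C(t)-K(x)K(t)\big).
\]
By \eqref{eq:z}, this is the identity $(x-t)Z_n(x)C(t)=K(t)\big((x+t)Z_n(x)-2tZ_n(t)\big)$ multiplied on the left by $2K(x)$. Dividing by $x-t$ and taking coefficients of $x^a$ gives
\[
z_{n,a}C(t)=K(t)\Big(z_{n,a}+2\sum_{j\geq1}z_{n,a+j}t^j\Big).
\]
So the left $\Gamma_n$-linear map $\Gamma_n[\zeta]\to\N_{n+1}$ with $\zeta^a\mapsto z_{n,a}$ carries multiplication by $K(t)\frac{1+t\zeta}{1-t\zeta}$ to right multiplication by $C(t)$. Now take logarithms.

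(b) We show $\chi_nC_{n+1}=C_n\chi_n$ by induction. For $n=1$ it reads $(u_1-u_0)h_1h_0=u_1-u_0$, which is clear. For $n\geq2$ write $\chi=\chi_{n-1}$, $u=u_n$, $K=C_{n-1}$ and $C=C_n$. Then $uK=Ku$, and $\chi C=K\chi$ by induction. Reversing all words gives $C\chi=\chi K$. With these relations, the desired identity $\chi_n(1+tu)C=C\chi_n(1-tu)$ becomes
\begin{equation}\label{eq:chi}
\big[C(u\chi-t\,u\chi u)-Ku\chi\big]+\big[(\chi u-t\,u\chi u)C-\chi uK\big]=0.
\end{equation}
If $n=2$, then $K=1$ and $C=1+t\sigma+t^2u_0u_1$ with $\sigma=u_0+u_1$. The element $\rho=u\chi u$ equals $u_1uu_1-u_0uu_0$. Hence $\sigma u\chi+\chi u\sigma=2\rho$, $u_0u_1u\chi=\sigma\rho$ and $u_0u_1\rho=0$. These identities and their reversals give \eqref{eq:chi}.

If $n\geq3$, let $v=u_{n-1}$. Since $u$ commutes with $\chi_{n-2}$ and $uvu=vuv$, we have $u\chi u=vu\chi+\chi uv$. Substitute this and $C=(1+tv)K(1+tv)$ into \eqref{eq:chi}. The first bracket becomes $t(vKu\chi-\chi Kuv)$ and the second becomes its negative.

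(c) The left $\N_n$-module $\N_{n+1}$ is free, so it suffices to show that $\B_n$ maps to a basis of $\Q\otimes_{\N_n}\N_{n+1}$. By (a), $z_{n,a}$ maps to $U^ae$. The parabolic quotient in question has one element in each rank $0,\ldots,d_n$, except that in type $D$ rank $n$ consists of $s_n\cdots s_2s_1$ and $s_n\cdots s_2s_0$. There $U^ne$ is half their sum, and $\chi_n$ maps to their difference. So $\B_n$ is a basis. By \eqref{eq:z}, $C_nZ_n$ has degree $d_n$, which recursively puts every $z_{n,a}$ in $\Gamma_n\B_n$. The last claim now follows from (a) and (b).
\end{proof}

\begin{lem}\label{lem:two}
Let $u=u_{n+1}$.
\begin{itemize}
\item[(a)] If $a\leq d_n$ in type $B$, or $a<d_n$ in type $D$, then $uz_{n,a}=\sum_{b=0}^az_{n,b}\,z_{n+1,a+1-b}$.
\item[(b)] In type $D$, the left $\Gamma_n$-span $\mc P$ of $\B_n\B_{n+1}$ satisfies $u\mc P\subseteq\mc P$.
\end{itemize}
\end{lem}

\begin{proof}
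For $x\in\N_{n+2}$ put $\delta_rx=x\,p_r^{(n+2)}-p_r^{(n)}x$. This commutes with left multiplication by $u$. Define a linear map $\psi:\Q[\zeta,\eta]\to\N_{n+2}$ by $\psi(\zeta^a\eta^b)=z_{n,a}z_{n+1,b}$. By Lemma~\ref{lem:one}, $\delta_r\psi(f)=\psi((\zeta^r+\eta^r)f)$, and in type $D$
\begin{equation}\label{eq:strings}
\begin{gathered}
\delta_1(\chi_nz_{n+1,b})=\chi_nz_{n+1,b+1},\qquad
\delta_1(z_{n,a}\chi_{n+1})=z_{n,a+1}\chi_{n+1},\\
\delta_1(\chi_n\chi_{n+1})=0.
\end{gathered}
\end{equation}

We claim that in degrees at most $d_n+1$, the kernel of $\delta_1$ is zero in type $B$ and is spanned by $\chi_n\chi_{n+1}$ in type $D$. First consider $\overline\N=\Q\otimes_{\N_n}\N_{n+2}$, which has basis $\B_n\B_{n+1}$ and on which $\delta_1$ induces $p_1$. In degrees at most $d_{n+1}=d_n+2$, the image of $\psi$ in $\overline\N$ is $\Q[\zeta,\eta]/(\zeta^{d_n+1})$, where $\zeta+\eta$ is not a zero divisor. Together with \eqref{eq:strings}, this proves the claim for $\overline\N$.

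Now let $x\neq0$ be homogeneous of degree at most $d_n+1$ with $\delta_1x=0$. Write $x=\sum_{w\in W_n}u_wx_w$ with each $x_w$ in the $\Q$-span of $\B_n\B_{n+1}$, and take $w$ of minimal length with $x_w\neq0$. The coefficient of $u_w$ in $\delta_1x$ shows that $x_wp_1=0$ in $\overline\N$. So we are in type $D$ and $x_w$ is a multiple of $\chi_n\chi_{n+1}$. This has degree $d_n+1$, so $w=e$. The same argument applied to $x-x_e$ gives $x=x_e$, proving the claim.

Define
\[
\theta f=\eta\,\frac{\zeta f(\zeta,\eta)-\eta f(\eta,\zeta)}{\zeta-\eta},\qquad \Delta f=u\psi(f)-\psi(\theta f).
\]
We have $\theta^2=0$ and $\theta\zeta^a=\sum_{b=0}^a\zeta^b\eta^{a+1-b}$. Since $\theta$ commutes with multiplication by symmetric polynomials,
\begin{equation}\label{eq:Delta}
\Delta((\zeta^r+\eta^r)f)=\delta_r\Delta f.
\end{equation}
Directly, $\Delta1=\Delta\eta=0$, so $\Delta$ vanishes in degrees $0$ and $1$. Suppose that it vanishes in degrees less than $a$, where $2\leq a\leq d_n$. Any $f$ of degree $a$ lies in the ideal $(\zeta+\eta,\zeta\eta)$, so $(\zeta+\eta)f$ lies in $((\zeta+\eta)^2,\zeta^3+\eta^3)$. By \eqref{eq:Delta}, $\delta_1\Delta f=0$. As $\Delta f$ has degree $a+1$, the claim gives $\Delta f=0$, except in type $D$ with $a=2n$. This proves (a). In the exceptional case we obtain
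\begin{equation}\label{eq:kappa}
uz_{n,2n}-\psi(\theta\zeta^{2n})=\kappa\,\chi_n\chi_{n+1}\qquad\text{for some }\kappa\in\Q.
\end{equation}

We show that $\kappa\neq0$. Otherwise, by \eqref{eq:Delta}, $\Delta$ vanishes in degree $2n$ and on the multiples of $\zeta+\eta$ of degree $2n+1$. Also $\Delta(\theta\zeta^{2n})=-u\Delta\zeta^{2n}=0$, and $\theta\zeta^{2n}$ is not a multiple of $\zeta+\eta$. Hence $\Delta\zeta^{2n+1}=0$. But the image of $\Delta\zeta^{2n+1}$ in $\overline\N$ is $-\sum_{b=0}^{2n}z_{n,b}z_{n+1,2n+2-b}$, which is nonzero.

For (b), note that $\mc P$ is a $(\Gamma_n,\Gamma_{n+2})$-bimodule containing the image of $\psi$, by Lemma~\ref{lem:one}(c). The set $\mc P'=\{x\in\mc P:ux\in\mc P\}$ is a sub-bimodule, and $u\mc P'\subseteq\mc P'$ since $u^2=0$. It contains $\B_n$, by (a), \eqref{eq:kappa} and the identity $u\chi_n=\chi_{n+1}+\chi_nz_{n+1,1}$. By Lemma~\ref{lem:one} and induction on $b$, it contains $\B_nz_{n+1,b}$ for all $b$. The same two identities now put $\chi_{n+1}$ and $\chi_n\chi_{n+1}$ in $\mc P'$. Finally $z_{n,a}\chi_{n+1}=\delta_1^a\chi_{n+1}\in\mc P'$. Thus $\mc P'=\mc P$.
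\end{proof}

\subsection{Proof of Proposition~\ref{prop:D}}\label{sec:proof-D}
We work in type $D$ with $n\geq2$. For an $\N_n$-module $M$, let $M^{(k)}=M\otimes_{\N_n}\N_{n+k}$. This has a left action of $\A_k$ commuting with $\N_{n+k}$, in which the $i$th generator acts by $\lambda_i(v\otimes x)=v\otimes u_{n+i}x$. The module $M(\pi)\otimes_{\A_k}M^{(k)}$ is induced from the $\N(D_n\times S_k)$-module $M\otimes M(\pi)$. We show that this construction is functorial for maps that are only $\Gamma$-linear.

Given a $\Gamma$-linear map $f:M\to\wt M$ between $\N_n$-modules, define $f^{(1)}:M^{(1)}\to\wt M^{(1)}$ by
\[
f^{(1)}(v\otimes b)=f(v)\otimes b\qquad(b\in\B_n).
\]
The same formula then holds for all $b\in\Gamma_n\B_n$, so $f^{(1)}$ is $\Gamma$-linear by Lemma~\ref{lem:one}(c). This operation respects composition, and $f^{(1)}=f\otimes1$ when $f$ is $\N_n$-linear. Iterating it gives $f^{(k)}:M^{(k)}\to\wt M^{(k)}$.

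We have $f^{(2)}(v\otimes x)=f(v)\otimes x$ for all $x\in\mc P$, so $f^{(2)}$ commutes with $\lambda_1$ by Lemma~\ref{lem:two}(b). Applied to $f^{(i-1)}$, this shows that $f^{(i+1)}$ commutes with $\lambda_i$. On $M^{(i+1)}$ the map $\lambda_i$ is $\N_{n+i+1}$-linear, so by functoriality $f^{(k)}$ commutes with $\lambda_i$ for all $k>i$. Hence $f^{(k)}$ is $\A_k$-linear.

Now take $n=m+1$ and $\wt M=\Q\otimes_{\N_m}\N_{m+1}$. The automorphism exchanging $u_0$ and $u_1$ fixes $C_{m+1}(t)$. It acts on $\wt M$ by exchanging the two basis elements of degree $m$ and fixing the rest. Its $(-1)$-eigenspace is therefore a $\Gamma$-module summand of $\wt M$, isomorphic to $\Q$ placed in degree $m$. By functoriality,
\[
M^D(m+1,\pi)=M(\pi)\otimes_{\A_k}\Q^{(k)},
\]
shifted by $m$, is a $\Gamma$-module summand of $M(\pi)\otimes_{\A_k}\wt M^{(k)}$. The latter is induced from $M(\pi)$, viewed as a module for $\N(D_m\times S_1\times S_k)$. Inducing first to $D_m\times S_{k+1}$ identifies it with $M^D(m,\pi\ominus1)$.\qed

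\subsection{Proof of Proposition~\ref{prop:B}}\label{sec:proof-B}
Superscripts $B$ and $D$ now indicate the type. For $j\geq0$ let
\[
X_j=\Q\otimes_{\N^B_m}\N^B_{m+j},\qquad
\wt X_j=\A_j\otimes_{\A_{j+1}}\big(\Q\otimes_{\N^D_m}\N^D_{m+j+1}\big).
\]
Here $\A_0=\Q$, the algebra $\A_{j+1}$ acts by left multiplication by $u_{m+1},\ldots,u_{m+j}$, and the map $\A_{j+1}\to\A_j$ kills the first generator and lowers the indices of the others. Both $X_j$ and $\wt X_j$ are free left $\A_j$-modules, on which the $i$th generator acts as $u_{m+i}$ and $u_{m+i+1}$ respectively. Moreover
\[
M^B(m,\pi)=M(\pi)\otimes_{\A_k}X_k,\qquad M^D(m,1\oplus\pi)=M(\pi)\otimes_{\A_k}\wt X_k.
\]
So it suffices to construct $\Gamma$-linear maps $\iota_j:X_j\to\wt X_j$ of degree $m$ which are split injections of $\A_j$-modules. The inclusions of nilCoxeter algebras induce maps $X_{j-1}\to X_j$ and $\wt X_{j-1}\to\wt X_j$. We write $v\otimes x$ for the image of $v$ multiplied on the right by $x$.

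\smallskip\noindent\textbf{Step 1: construction.}
Let $\iota_0(1)=\chi_m$; this is $\Gamma$-linear by Lemma~\ref{lem:one}(b). For $j\geq1$ put $n=m+j$ and, using Lemma~\ref{lem:one}(c), define
\begin{equation}\label{eq:iota}
\iota_j(v\otimes z^B_{n-1,a})=\iota_{j-1}(v)\otimes z^D_{n,a}\qquad(v\in X_{j-1},\ 0\leq a\leq2n-1).
\end{equation}
The coefficient of $t^{2n}$ in $C^D_{n+1}(t)$ is $u_\tau$, where $\tau=s_n\cdots s_2s_1s_0s_2\cdots s_n$. This element is minimal in its coset $D_n\tau$, and conjugation by it permutes $s_0,\ldots,s_{n-1}$. Hence $\N^D_nu_\tau=u_\tau\N^D_n$. Since $u_\tau$ begins with $u_n\cdots u_{m+1}$, it maps to zero in $\wt X_j$. Thus $\wt v\otimes u_\tau=0$ for all $\wt v\in\wt X_{j-1}$.

By \eqref{eq:z}, it follows that $\wt v\otimes C^D_n(t)Z^D_n(t)$ has degree at most $2n-1$, and so does $v\otimes C^B_{n-1}(t)Z^B_{n-1}(t)$. In both modules we therefore have the same recurrence
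\[
v\otimes z_a=-\sum_{i=1}^a v\gamma_i\otimes z_{a-i}\qquad(a\geq2n).
\]
As $\iota_{j-1}$ is $\Gamma$-linear, \eqref{eq:iota} holds for all $a\geq0$. By Lemma~\ref{lem:one}(a), $\iota_j$ is $\Gamma$-linear.

\smallskip\noindent\textbf{Step 2: $\A_j$-linearity.}
By Lemma~\ref{lem:one}(a), $X_{j-1}\otimes1$ generates $X_j$ over $\Gamma$. So it suffices to check on this subspace that $\iota_j$ commutes with each generator of $\A_j$. For the first $j-2$ generators this holds by induction. For the last one, when $j\geq2$, note that the subspace is spanned by the elements $v\otimes z^B_{n-2,a}$ with $v\in X_{j-2}$ and $a\leq2n-3$. We must show that
\[
\iota_j(v\otimes u_{n-1}z^B_{n-2,a})=\iota_{j-2}(v)\otimes u_nz^D_{n-1,a}.
\]
Since $a\leq d^B_{n-2}$ and $a<d^D_{n-1}$, Lemma~\ref{lem:two}(a) expands both sides. The two expansions agree term by term, by \eqref{eq:iota}.

\smallskip\noindent\textbf{Step 3: injectivity.}
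The ring $\A_j$ is local and both modules are free. So $\iota_j$ is a split injection provided that the induced map $\bar\iota_j:\Q\otimes_{\A_j}X_j\to\Q\otimes_{\A_j}\wt X_j$ is injective. We compute this map.

Its source and target are the modules of the parabolic quotients of $B_{m+j}$ by $B_m\times S_j$ and of $D_{m+j+1}$ by $D_m\times S_{j+1}$. Identify cosets with the orbit of the dominant vector $(0,\ldots,0,1,\ldots,1)$. The bases then consist of the words $x$ in $\{-1,0,1\}$ with exactly $m$ zeros, of lengths $m+j$ and $m+j+1$, and $x\mapsto x\otimes1$ appends a $1$. The generators act as follows, giving zero when the stated condition fails:
\begin{itemize}
\item for $i\geq1$, $u_i$ exchanges $x_i$ and $x_{i+1}$ if $x_i<x_{i+1}$;
\item in type $B$, $u_0$ negates $x_1$ if $x_1>0$;
\item in type $D$, $u_0$ replaces $(x_1,x_2)$ by $(-x_2,-x_1)$ if $x_1+x_2>0$.
\end{itemize}
Let $\nu(x)$ be the number of negative entries of $x$, and define an injective map by
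\[
\varepsilon(x)=(-1)^{\nu(x)}\big((1,x)-(-1,x)\big),
\]
where $(\pm1,x)$ is $x$ with a letter prepended. Clearly $\varepsilon(xu_i)=\varepsilon(x)u_{i+1}$ for $i\geq1$. Checking the three values of $x_1$ gives $\varepsilon(xu_0)=\varepsilon(x)(u_0+u_1)$. Now $h_0=\exp(tu_0)$ in type $B$, while $h_1h_0=\exp(t(u_0+u_1))$ in type $D$. So $\varepsilon$ intertwines $C^B_{m+j}(t)$ with $C^D_{m+j+1}(t)$, and is $\Gamma$-linear.

Both $\varepsilon$ and $\bar\iota_j$ commute with appending a $1$, and they agree when $j=0$. Since $X_{j-1}\otimes1$ generates $X_j$ over $\Gamma$, they agree for all $j$. Hence $\bar\iota_j$ is injective.\qed

\end{document}
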